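# AN ELEMENTARY PROOF OF THE ORACLE INEQUALITY FOR SUPPORT VECTOR MACHINES

Claude

*Autonomous unpublished manuscript*

Blanchard, Bousquet and Massart showed that, under a low noise condition, the support vector machine (SVM) satisfies an oracle inequality as soon as its regularizer grows linearly in the kernel norm. The goal of this paper is to prove their theorem by elementary means.

Convexity reduces the problem to one deviation bound on one deterministic set. This bound follows from a single estimate for sums of independent vectors in a Hilbert space, whether capacity is measured by eigenvalues or by entropy. The proof is self-contained and uses no model selection, peeling, chaining or Talagrand concentration inequality. It also gives a slightly stronger statement.

## 1. Introduction

The main result of Blanchard, Bousquet and Massart ([3], Theorem 3.1) compares the hinge risk of the SVM with the best trade-off between risk and norm available in the kernel space. The regularization parameter does not depend on how well that space approximates the Bayes classifier, so the procedure is adaptive. We give a short proof of this result, in both of its settings and for all the regularizers it allows.

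### 1.1. *Motivations*

The proof in [3] treats the balls of the kernel space as a family of models. Talagrand's inequality and peeling give a localized bound in each model, and a general model selection theorem combines these bounds. Two separate computations, one with Rademacher averages and one with chaining, estimate the fixed points of certain sub-root functions. Finally, the SVM is compared with a selection rule on a grid of radii.

Much of this machinery is designed to work for nonconvex losses and arbitrary models. The SVM has a convex loss and lives in a Hilbert space, and these two facts allow a more direct route.

### 1.2. *Highlights of the present work*

*One set instead of a family of models.* If the estimator violates the desired bound, the segment joining it to a good comparison function crosses the boundary of a fixed convex set. It is therefore enough to control the empirical process on that set. This is van de Geer's convexity device [14]. It applies even to a nonconvex regularizer, because only a linear minorant of the regularizer is used.

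*One estimate for both settings.* We bound the process on sets of small $L^2$ diameter, which we call cells, in terms of the kernel eigenvalues. In the spectral setting the convex set is itself a cell. In the entropy setting a single net cuts it into cells, and a comparison of volumes shows that the entropy controls the eigenvalues. This replaces chaining.

*Exponential moments instead of concentration.* On a cell, symmetrization and contraction lead to the norm of a sum of independent vectors. Its exponential moment can be bounded directly, one summand at a time.

### 1.3. *Organization of the paper*

Section 2 fixes the notation and Section 3 states the theorem. Section 4 states the estimate for a cell and the deviation bound derived from it. Section 5 discusses earlier work, and the proofs are in Section 6.

## 2. Support vector machines

### 2.1. *Preliminaries: the loss function*

Let $(X,Y)$ have law $P$ on $\mathcal X\times\{-1,1\}$, with marginal $P_X$. Let $P_n$ be the empirical measure of $n$ independent copies $(X_i,Y_i)$. We write $Pf$ and $P_nf$ for integrals, and $\|f\|_2^2=Pf^2$.

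Put $\eta(x)=P(Y=1\mid X=x)$. The Bayes classifier $s^*$ equals $1$ where $\eta\ge\frac12$ and $-1$ elsewhere. The hinge loss of a real function $g$ and its risk relative to $s^*$ are

$$\ell(g)(x,y)=(1-yg(x))_+,\qquad L(g)=P\big(\ell(g)-\ell(s^*)\big).$$

The loss is convex and 1-Lipschitz in $g(x)$.

### 2.2. *The SVM algorithm*

Let $k$ be a measurable positive semi-definite kernel on $\mathcal X$, with reproducing kernel Hilbert space $\mathcal H_k$. If $k(x,x)\le M^2$ for all $x$, the identity $g(x)=\langle g,k(x,\cdot)\rangle_k$ gives $\|g\|_\infty\le M\|g\|_k$.

Throughout, $\varphi$ is a nondecreasing function on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(x)\ge x$ for $x\ge\frac12$. The estimator is any

$$\widehat g\in\operatorname*{Arg\,Min}_{g\in\mathcal H_k}\big[P_n\ell(g)+\Lambda_n\varphi(M\|g\|_k)\big].\tag{2.1}$$

The choice $\varphi(x)=2x^2$ gives the usual SVM without offset, and $\varphi(x)=x$ gives linear regularization.

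## 3. Main result

### 3.1. *Assumptions*

The assumptions are those of [3], with $M,\eta_0,\eta_1>0$.

(A1) $\mathcal H_k$ is separable and $k(x,x)\le M^2$ for all $x$.

(A2) $|\eta(x)-\frac12|\ge\eta_0$ for all $x$.

(A3) $\min(\eta(x),1-\eta(x))\ge\eta_1$ for all $x$.

Under (A1), the integral operator $L_kf=\int k(\cdot,x)f(x)\,dP_X(x)$ on $L^2(P_X)$ has summable eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$. Its nonzero eigenvalues are also those of the operator $C$ on $\mathcal H_k$ defined by $\langle g,Cg'\rangle_k=P(gg')$; see Appendix A.

*Setting* (S1). Assume (A1), (A2) and (A3). Put $w_1=\eta_1$ and

$$\gamma(n)=\inf_{d\in\{0,1,2,\dots\}}\Bigg(\frac d{\eta_1n}+\frac1M\sqrt{\frac1n\sum_{j>d}\lambda_j}\Bigg).$$

*Setting* (S2). Assume (A1) and (A2), and put $w_1=1$. Let $H(\varepsilon)$ be the logarithm of the $\varepsilon$-covering number of the unit ball of $\mathcal H_k$, either in the supremum norm or in $L^2(P_X)$. Put

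$$\xi(x)=\int_0^x\sqrt{H(\varepsilon)}\,d\varepsilon,\qquad\gamma(n)=M^{-2}x_*^2,$$

where $x_*>0$ satisfies $\xi(x_*)\le M^{-1}\sqrt n\,x_*^2$. Setting (S2) of [3] is the case of the supremum norm, with equality in this condition.

### 3.2. *Statement*

**Theorem 3.1.** *In setting* (S1) *or* (S2), *let $0<\delta<1$ and*

$$\Lambda_n\ge10^6\Big(\gamma(n)+\frac{\log(\delta^{-1})\vee1}{w_1n}\Big).\tag{3.1}$$

*With probability at least $1-\delta$, every solution of* (2.1) *satisfies*

$$L(\widehat g)+\Lambda_nM\|\widehat g\|_k\le2\inf_{g\in\mathcal H_k}\big[L(g)+\Lambda_n\varphi(M\|g\|_k)\big]+\Lambda_n\big(2+w_1\eta_0^{-1}\big).\tag{3.2}$$

This contains the theorem of Blanchard, Bousquet and Massart, which reads as follows.

**Corollary 3.2** ([3], Theorem 3.1). *There is a universal constant $c$ with the following property. In setting* (S1) *or* (S2), *if*

$$\Lambda_n\ge c\Big(\gamma(n)+\frac{\log(\delta^{-1}\log n)\vee1}{w_1n}\Big),$$

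*then, with probability at least $1-\delta$,*

$$L(\widehat g)\le2\inf_{g\in\mathcal H_k}\big[L(g)+2\Lambda_n\varphi(2M\|g\|_k)\big]+4\Lambda_n\big(2\varphi(2)+cw_1\eta_0^{-1}\big).$$

### 3.3. *Discussion and comments*

*What is gained.* Condition (3.1) has no $\log\log n$ term, and (3.2) also bounds the norm of the estimator. The constant $10^6$ has not been optimized.

*About assumption* (A3). In $L^2(P_X)$, the unit ball of $\mathcal H_k$ is an ellipsoid with semi-axes $\sqrt{\lambda_j}$. The $L^2$ version of (S2) therefore gives a penalty determined by the eigenvalues, without (A3). We do not claim that (A3) can be dropped for the particular function $\gamma(n)$ of (S1).

*Normalization.* Replacing $k$ by $k/M^2$ multiplies $\|g\|_k$ by $M$ and divides $\lambda_j$ by $M^2$. It turns $\xi(x)$ into $\xi(Mx)/M$ and $x_*$ into $x_*/M$. Hence $\gamma(n)$, the estimator and both statements above are unchanged. **From now on we take $M=1$**, and write $\Lambda,\gamma,w$ for $\Lambda_n,\gamma(n),w_1$. Note that $w\le1$.

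## 4. An exponential inequality and its application

### 4.1. *The empirical process on a cell*

For $\mu>0$, put

$$D(\mu)=\sum_j\min(\lambda_j,\mu).$$

The following estimate needs no condition on the noise.

**Theorem 4.1.** *Assume* (A1). *Let $b,\mu>0$, and let $u\in G\subset\mathcal H_k$ be such that*

$$\|g-u\|_k^2+\mu^{-1}\|g-u\|_2^2\le b^2\qquad\text{for all }g\in G.$$

*Then $Z=\sup_{g\in G}(P-P_n)(\ell(g)-\ell(u))$ satisfies, for $0<\theta\le1$,*

$$\log\mathbb E\exp\Big(\frac{\theta nZ}{2b}\Big)\le1+2\theta\sqrt{nD(\mu)}+n\theta^2\mu.\tag{4.1}$$

### 4.2. *Application to support vector machines*

A union bound over cells gives the only random event needed for Theorem 3.1.

**Theorem 4.2.** *Under the assumptions of Theorem* 3.1, *fix $R\ge1+w/\eta_0$ and an element $g_0$ of*

$$T=\{g\in\mathcal H_k:\ L(g)+\Lambda\|g\|_k\le\Lambda R\}.$$

*With probability at least $1-\delta$,*

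$$\sup_{g\in T}\,(P-P_n)(\ell(g)-\ell(g_0))\le\Lambda R/2.\tag{4.2}$$

## 5. Discussion and conclusion

### 5.1. *Relation to other work*

5.1.1. *Excess loss inequalities.* The closest work is [3]. Besides the statement, we take from it the pointwise comparison of variance and risk: our Lemma 6.3 is a version of its Lemmas 6.4 and 6.5.

Localization by convexity was used for penalized Lipschitz losses by van de Geer [14], together with Bousquet's form of Talagrand's inequality. Chinot, Lecué and Lerasle [6] use convexity to avoid the peeling step of Alquier, Cottet and Lecué [1]. Chinot [5] treats more general convex regularizers, with an application to kernel methods.

The fast rates in [1, 5, 6] are centered at a risk minimizer belonging to the class, and assume that the excess risk controls the $L^2$ distance to it. Here such a minimizer need not exist. Moreover, in (S2) the risk need not control $L^2$ distances: where $\eta=1$, all values $g(x)\ge1$ have zero loss. This is why that setting requires several cells.

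Another line of work proves oracle inequalities for clipped predictors, using Talagrand's inequality and peeling; see [13], Chapter 7, and the recent extension [11]. Eigenvalues and $L^2(P_X)$ entropy appear as capacity measures in that framework in [12].

5.1.2. *Tools.* Lemma 6.2 is a case of the contraction principle of Ledoux and Talagrand ([7], Theorem 4.12); we include a proof. Using it inside an exponential moment is a known way to obtain tail bounds; see, for example, [2]. The quantity $D(\mu)$ and the ellipsoid in Theorem 4.1 come from Mendelson [8]. The volume comparison between eigenvalues and entropy is classical [4].

Up to constants, Lemma 6.1 also follows from Talagrand's inequality [10]. Our direct proof is in the spirit of Pinelis [9], who works with the hyperbolic cosine of the norm. We use the familiar smoothed norm $(a^2+\|s\|^2)^{1/2}$, which keeps the trace and the largest eigenvalue of the covariance in separate terms.

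### 5.2. *Conclusion*

The individual tools above are known, and the contribution of this paper is the reduction that makes them sufficient. One sublevel set handles every admissible regularizer, and one net reduces the entropy setting to the spectral estimate. The argument relies on convexity and on the Hilbert structure, so it does not recover the general model selection theorem of [3], which has other applications.

## 6. Proofs

Below, $\sigma_1,\dots,\sigma_n$ are independent uniform signs, independent of all other variables.

### 6.1. *Proof of Theorem* 4.1

We begin with the estimate for sums of vectors.

**Lemma 6.1.** *Let $V_1,\dots,V_n$ be independent copies of a symmetric random vector $V$ in a separable Hilbert space. Suppose that $\|V\|\le1$, that $\mathbb E\|V\|^2\le D$, and that $\mathbb E\langle z,V\rangle^2\le\mu$ whenever $\|z\|\le1$. Then, for $0<\theta\le1$,*

$$\log\mathbb E\exp\Big(\theta\Big\|\sum_iV_i\Big\|\Big)\le1+2\theta\sqrt{nD}+n\theta^2\mu.$$

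*Proof.* Put $a=1+\theta\sqrt{nD}$ and $\psi(s)=(a^2+\|s\|^2)^{1/2}$. Fix $s$ and let $z=s/\psi(s)$, so that $\|z\|\le1$. Concavity of the square root and $\psi(s)\ge a$ give

$$\psi(s+\theta V)-\psi(s)\le\theta\langle z,V\rangle+\frac{\theta^2\|V\|^2}{2a}.$$

The variable $Q=\theta^2(\langle z,V\rangle^2+\|V\|^2/a)$ lies in $[0,2]$, so $e^{Q/2}\le1+Q$. By symmetry of $V$ and the bound $\cosh t\le e^{t^2/2}$,

$$\mathbb E\,e^{\psi(s+\theta V)-\psi(s)}\le\mathbb E\,e^{Q/2}\le1+\mathbb EQ\le\exp(\theta^2\mu+\theta^2D/a).$$

Applying this conditionally to each summand in turn gives

$$\log\mathbb E\exp\psi\Big(\theta\sum_iV_i\Big)\le a+n\theta^2D/a+n\theta^2\mu.$$

The result follows because $\psi(s)\ge\|s\|$ and $n\theta^2D/a\le\theta\sqrt{nD}$. $\square$

**Lemma 6.2.** *Let $A\subset\mathbb R^n$ be nonempty and bounded, let $h_1,\dots,h_n$ be 1-Lipschitz functions with $h_i(0)=0$, and let $\beta>0$. Then*

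$$\mathbb E\exp\Big(\beta\sup_{t\in A}\sum_i\sigma_ih_i(t_i)\Big)\le\mathbb E\exp\Big(\beta\sup_{t\in A}\sum_i\sigma_it_i\Big).$$

*Proof.* We replace the $h_i$ by the identity one at a time. Fix all signs except $\sigma_i$, let $F(t)$ be the sum of the other terms, and put

$$U_\pm=\sup_{t\in A}\big(F(t)\pm h_i(t_i)\big),\qquad W_\pm=\sup_{t\in A}\big(F(t)\pm t_i\big).$$

Since $|h_i(t_i)|\le|t_i|$, we have $U_+\vee U_-\le W_+\vee W_-$. By the Lipschitz property,

$$U_++U_-\le\sup_{t,t'\in A}\big(F(t)+F(t')+|t_i-t_i'|\big)=W_++W_-.$$

For two numbers with maximum $m$ and sum $s$, the sum of exponentials $e^{\beta m}+e^{\beta(s-m)}$ increases with $m\ge s/2$ and with $s$. Raising first $m$ and then $s$ gives $e^{\beta U_+}+e^{\beta U_-}\le e^{\beta W_+}+e^{\beta W_-}$, as required. $\square$

*Proof of Theorem* 4.1. Put $\beta=\theta/b$ and $f_g=\ell(g)-\ell(u)$, and let $(X_i',Y_i')$ be an independent copy of the sample. Then

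$$\begin{aligned}\mathbb E\,e^{\beta nZ/2}&\le\mathbb E\exp\Big(\frac\beta2\sup_{g\in G}\sum_i\sigma_i\big(f_g(X_i',Y_i')-f_g(X_i,Y_i)\big)\Big)\\&\le\mathbb E\exp\Big(\beta\sup_{g\in G}\sum_i\sigma_if_g(X_i,Y_i)\Big)\\&\le\mathbb E\exp\Big(\beta\sup_{g\in G}\sum_i\sigma_i(g-u)(X_i)\Big).\end{aligned}$$

The first step uses Jensen's inequality and the symmetry of the differences. The second splits the supremum and uses the Cauchy–Schwarz inequality. The third is Lemma 6.2, applied conditionally on the sample with $h_i(t)=(1-Y_iu(X_i)-Y_it)_+-(1-Y_iu(X_i))_+$.

Now let $B=(\mathrm{Id}+C/\mu)^{1/2}$ and $V_i=\sigma_iB^{-1}k(X_i,\cdot)$. The hypothesis on $G$ says that $\|B(g-u)\|_k\le b$. Hence

$$\beta\sum_i\sigma_i(g-u)(X_i)=\beta\Big\langle B(g-u),\sum_iV_i\Big\rangle_k\le\theta\Big\|\sum_iV_i\Big\|_k.$$

The $V_i$ are symmetric and have norm at most $1$. Their covariance operator $B^{-1}CB^{-1}$ has eigenvalues $\lambda_j/(1+\lambda_j/\mu)\le\min(\lambda_j,\mu)$. Its norm is therefore at most $\mu$ and its trace at most $D(\mu)$, so Lemma 6.1 gives (4.1). $\square$

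### 6.2. *Proof of Theorem* 4.2

Two deterministic lemmas are needed. The first is the only place where the noise assumptions enter.

**Lemma 6.3.** *The risk $L$ is nonnegative. If $R\ge1+w/\eta_0$ and $\|g\|_k\le R$, then in both settings*

$$\|\ell(g)-\ell(s^*)\|_2^2\le4R\,L(g)/w.$$

*In setting* (S1), *the same bound holds for $\|g-s^*\|_2^2$.*

*Proof.* Condition on $X=x$. Put $q=\min(\eta(x),1-\eta(x))$ and $v=1-s^*(x)g(x)$. Then $|g(x)-s^*(x)|=|v|$ and $-R\le v\le1+R$. The variable $\ell(g)-\ell(s^*)$ equals $v_+$ with probability $1-q$, and $-\min(v,2)$ with probability $q$. In particular, it is bounded in absolute value by $|v|$. Let $\rho$ be its conditional mean.

If $v\ge0$, then $\rho=(1-q)v-q\min(v,2)$. Thus $\rho\ge(1-2q)v\ge2\eta_0v$, and also $\rho\ge(v-2)/2$ because $q\le\frac12$. It follows that

$$v^2=2v+v(v-2)\le(\eta_0^{-1}+2+2R)\rho\le4R\rho/w.$$

If $v<0$, then $\rho=q|v|$ and the conditional second moment is $qv^2\le R\rho$. In (S1) we have $q\ge w$, so also $v^2\le R\rho/w$.

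In both cases $\rho\ge0$, whatever the norm of $g$. Integrating over $x$ proves the lemma. $\square$

The second lemma shows that the entropy controls the spectrum.

**Lemma 6.4.** *In setting* (S2), *$\sqrt{D(x^2)}\le e\,\xi(x)$ for all $x>0$.*

*Proof.* For $t>0$, let $m(t)$ be the number of eigenvalues greater than $t^2$. On the span of the corresponding eigenvectors of $C$ we have $\|g\|_2\ge t\|g\|_k$. Seen in $L^2(P_X)$, the unit ball of $\mathcal H_k$ thus contains a Euclidean ball of dimension $m(t)$ and radius $t$. By comparison of volumes, covering it takes at least $e^{m(t)}$ balls of radius $t/e$. A cover in the supremum norm is also a cover in $L^2(P_X)$, so $m(t)\le H(t/e)$ for either choice of norm.

Since $\min(\sqrt{\lambda_j},x)=\int_0^x\mathbf 1\{\lambda_j>t^2\}\,dt$, Minkowski's inequality gives

$$\sqrt{D(x^2)}\le\int_0^x\sqrt{m(t)}\,dt\le e\,\xi(x/e)\le e\,\xi(x).\qquad\square$$

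*Proof of Theorem* 4.2. Put $\mu=\Lambda/w$. Every $g\in T$ has $\|g\|_k\le R$ and $L(g)\le\Lambda R$. By Lemma 6.3 and the triangle inequality,

$$\|g-u\|_k\le2R,\qquad\|\ell(g)-\ell(u)\|_2\le4R\sqrt\mu\qquad\text{for all }g,u\in T.\tag{6.1}$$

We first check that, in both settings:

(a) $T$ is a union of at most $e^{nw\gamma}$ nonempty cells of $L^2$ diameter at most $4R\sqrt\mu$;

(b) $D(\mu)\le e^2n\Lambda\gamma$.

In (S1), the last assertion of Lemma 6.3 shows that $T$ is a single cell. Let $d$ attain the infimum defining $\gamma$, and write $\sum_{j>d}\lambda_j=n\tau^2$ with $\tau\ge0$. Then $\gamma=d/(wn)+\tau$ and $\tau\le\Lambda$, so $D(\mu)\le\mu d+n\tau^2\le n\Lambda\gamma$.

In (S2), we have $w=1$ and $\mu=\Lambda\ge\gamma=x_*^2$. As $H$ is nonincreasing, $H(x_*)\le(\xi(x_*)/x_*)^2\le n\gamma$. Hence $T$ is covered by at most $e^{n\gamma}$ balls of radius $Rx_*\le R\sqrt\mu$, which gives (a). By Lemma 6.4,

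$$D(\mu)\le\frac\mu\gamma D(\gamma)\le\frac\Lambda\gamma\,e^2\xi(x_*)^2\le e^2n\Lambda\gamma.$$

The rest of the proof is common to the two settings. In each cell $G$ choose a point $u$, and put

$$Z_G=\sup_{g\in G}(P-P_n)(\ell(g)-\ell(u)),\qquad Z_G'=(P-P_n)(\ell(u)-\ell(g_0)).$$

Inequality (4.2) holds if all these variables are at most $\Lambda R/4$.

By (a) and (6.1), Theorem 4.1 applies to $Z_G$ with $b=5R$. The variable $Z_G'$ also satisfies (4.1) with this $b$. Indeed, $f=\ell(u)-\ell(g_0)$ has $|f|\le2R$ and $Pf^2\le16R^2\mu$. Applying $e^t\le1+t+t^2$, valid for $|t|\le1$, to $t=\theta(Pf-f)/(10R)$ gives $\log\mathbb E\exp(\theta nZ_G'/(10R))\le n\theta^2\mu$.

Take $\theta=w/100$, so that $\theta\mu=\Lambda/100$. By (b) and $\gamma\le10^{-6}\Lambda$, we have $2\sqrt{nD(\mu)}\le n\Lambda/100$. The right-hand side of (4.1) is then at most $1+\theta n\Lambda/50$. For $Z=Z_G$ or $Z=Z_G'$, Markov's inequality gives

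$$\mathbb P\Big[Z>\frac{\Lambda R}4\Big]\le\exp\Big(1+\frac{\theta n\Lambda}{50}-\frac{\theta n\Lambda}{40}\Big)=\exp\Big(1-\frac{nw\Lambda}{20000}\Big).$$

With $\kappa=\log(\delta^{-1})\vee1$, condition (3.1) reads $nw\Lambda\ge10^6(nw\gamma+\kappa)$. By the union bound, (4.2) fails with probability at most

$$2e^{nw\gamma}\,e^{1-50(nw\gamma+\kappa)}\le e^{-\kappa}\le\delta.\qquad\square$$

### 6.3. *Proof of Theorem* 3.1

Let $I\ge0$ be the infimum in (3.2), and define $R$ by

$$\Lambda R=2I+\Lambda(2+w/\eta_0).$$

Then $R\ge1+w/\eta_0$, and (3.2) says exactly that $\widehat g\in T$. Choose a deterministic $g_0$ within $\Lambda/2$ of the infimum, and put $p=\Lambda(\varphi(\|g_0\|_k)+\frac12)$. We have

$$L(g_0)+p\le I+\Lambda<\Lambda R/2.\tag{6.2}$$

The assumptions on $\varphi$ give $x\le\varphi(x)+\frac12$ for all $x\ge0$. Hence $\Lambda\|g_0\|_k\le p$, so $g_0\in T$. For the same reason, and by (2.1), the inequality

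$$P_n\ell(g)+\Lambda\|g\|_k\le P_n\ell(g_0)+p\tag{6.3}$$

holds for $g=g_0$ and for $g=\widehat g$. Its left-hand side is convex, so it holds on the whole segment between them.

Suppose that (4.2) holds and $\widehat g\notin T$. By continuity, some $g$ on this segment has $L(g)+\Lambda\|g\|_k=\Lambda R$, and thus belongs to $T$. Then (6.3), (6.2) and (4.2) give

$$\Lambda R=L(g)+\Lambda\|g\|_k\le L(g_0)+p+(P-P_n)(\ell(g)-\ell(g_0))<\Lambda R,$$

a contradiction. By Theorem 4.2, therefore, $\widehat g\in T$ with probability at least $1-\delta$. $\square$

*Proof of Corollary* 3.2. We may assume $\delta<1$. Take $c=2\cdot10^6$. For $n\ge2$ we have $\log\log n\ge-1$, so

$$\log(\delta^{-1})\vee1\le2\big(\log(\delta^{-1}\log n)\vee1\big),$$

and (3.1) holds. Since $\varphi$ is nonnegative and nondecreasing with $\varphi(2)\ge2$, inequality (3.2) implies the stated bound.

For $n=1$, reading $\log0=-\infty$, the hypothesis gives $\Lambda\ge1$. Comparison with $g=0$ in (2.1) yields $\varphi(\|\widehat g\|_k)\le1$. Hence $\|\widehat g\|_k\le1$ and $L(\widehat g)\le2$, so the bound holds surely. $\square$

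## APPENDIX A: THE KERNEL INTEGRAL OPERATOR

We recall the standard facts used above. Assume (A1). Elements of $\mathcal H_k$ are measurable, being pointwise limits of linear combinations of the functions $k(x,\cdot)$. The map $x\mapsto k(x,\cdot)$ is thus weakly measurable, hence measurable by separability. All the random suprema above concern continuous functions of $g\in\mathcal H_k$, so they can be taken over countable sets.

Let $\iota:\mathcal H_k\to L^2(P_X)$ be the natural map. For an orthonormal basis $(e_j)$ of $\mathcal H_k$ we have $\sum_je_j(x)^2=k(x,x)$. Hence $\sum_j\|\iota e_j\|_2^2\le M^2$, and $\iota$ is Hilbert–Schmidt. The reproducing property gives $(\iota^*f)(x)=\int k(x,x')f(x')\,dP_X(x')$. Therefore $L_k=\iota\iota^*$ and $C=\iota^*\iota$ are positive trace-class operators with the same nonzero eigenvalues, counted with multiplicity.
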